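# A short proof of the Fittouhi–Joseph theorem on Weierstrass sections in type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fittouhi and Joseph proved that the derived group of a parabolic subgroup of $SL_n(\mathbb C)$, acting on the nilradical, has a Weierstrass section. We give a short, self-contained proof. A two-step rule applied to a list produces the section. One matrix identity proves the invariance of the Benlolo–Sanderson polynomials. A comparison of weights shows that they generate all invariants. The argument covers the original section of Fittouhi and Joseph.

## 1. Introduction

### 1.1 The theorem

Fix positive integers $n_1,\dots,n_r$ with sum $n$. Let $Q\subset GL_n(\mathbb C)$ be the group of block upper triangular matrices with these block sizes. Write $g_j$ for the $j$-th diagonal block of $g\in Q$. The parabolic subgroup $P=Q\cap SL_n$ has derived group
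$$P'=\{g\in Q:\ \det g_1=\dots=\det g_r=1\}.$$
These groups act by conjugation on the nilradical $\mathfrak m$, the space of strictly block upper triangular matrices. An affine subspace $e+V\subset\mathfrak m$ is a *Weierstrass section* if the restriction map $\mathbb C[\mathfrak m]^{P'}\to\mathbb C[e+V]$ is an isomorphism.

Index the standard basis of $\mathbb C^n$ by *boxes* $(i,j)$, where $1\le j\le r$ and $1\le i\le n_j$. The box $p=(i,j)$ lies in row $i$ and column $\operatorname{col}p=j$. The set $C_j$ of boxes in column $j$ indexes the $j$-th block, and $n_j$ is its *height*. A *line* $p\to q$ joins two boxes with $\operatorname{col}p<\operatorname{col}q$. The corresponding matrix units $E_{pq}$ form a basis of $\mathfrak m$.

A *pair* $\nu=[a,b]$ *of height* $s$ consists of columns $a<b$ with $n_a=n_b=s$ and $n_j\ne s$ for $a<j<b$. It *surrounds* the columns $j$ with $a<j<b$.

A *linkage* for $\nu$ is a set of $s$ paths of lines from $C_a$ to $C_b$, no two of which share a box. A path meets each column at most once, so a linkage contains at most $\min(s,n_j)$ boxes of $C_j$. The linkage is *full* if equality holds for all $a<j<b$.

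A *diagram* is a set of lines, each labelled $1$ or $*$. It defines
$$e=\sum_{p\to q\text{ labelled }1}E_{pq},\qquad V=\bigoplus_{p\to q\text{ labelled }*}\mathbb C E_{pq}.$$
Call a diagram *good* if it has the following two properties.

* **(P1)** Each pair has exactly one linkage made of lines of the diagram, and this linkage is full.
* **(P2)** This linkage contains exactly one starred line, and the resulting map from pairs to starred lines is a bijection.

These are the conditions of [FJ1, §4.2.4], where $*$ is written $0$. We have made explicit the fullness and the bijection, which are built into the construction there and are used in [FJ1, §4.2.5]. For a good diagram, let $z_\nu$ be the coordinate on $e+V$ given by the starred line of $\nu$. Then $\mathbb C[e+V]$ is the polynomial ring in the $z_\nu$.

**Theorem.** *Let $n_1,\dots,n_r$ be arbitrary.*

**(a)** *Good diagrams exist: every diagram produced by the sweep of Section 2 is good.*

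**(b)** *For every good diagram, $e+V$ is a Weierstrass section. More precisely, $\mathbb C[\mathfrak m]^{P'}$ is freely generated by the polynomials $f_\nu$ of Section 3, and $f_\nu$ restricts to $\pm z_\nu$.*

**(c)** *The diagram constructed in [FJ1, §§4.2, 4.4] is one of those produced by the sweep.*

Parts (a) and (b), proved in Sections 2–4, give the main theorem of [FJ1, §6]. Part (c), proved in Section 5, is not needed for them. It shows that we also recover the particular section of that paper.

### 1.2 Earlier proofs

The polynomials $f_\nu$ are due to Benlolo and Sanderson [BS]. That they generate the invariants follows from the work of Joseph and Melnikov [JM] on hypersurface orbital varieties.

The existence of a Weierstrass section is due to Fittouhi and Joseph [FJ1]. They quote the invariance of the $f_\nu$ and construct a good diagram by a row-by-row "gating" procedure (§4.4). For injectivity of the restriction map they give two arguments. One quotes [JM]. The other combines an inductive separation theorem for weights (§4.3), the dense orbit of [BHRR], and a tangent space computation (§5.2). A second gating procedure appears in [FJ2, §5].

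The simplest previous proof I know is that of [FJ3]. It replaces gating by the *composition tableau*, built by inserting entries one at a time (§4.7), and verifies the resulting section in its §5. This simplifies the combinatorial half of the proof. The invariants, and the fact that they generate, are still taken from [BS] and [FJ1, Cor. 5.2.6]; see [FJ3, §§1.3, 3.1]. Recent work on the nilfibre [F] also takes the generators from the earlier literature.

### 1.3 What is new

The contribution is the proof. It simplifies each of the three parts of the problem.

1. **The diagram.** One exchange in a list is made for each pair. Conditions (P1) and (P2) then follow from a single observation: between the two columns of a pair of height $s$, no exchange alters the *set* of the first $s$ entries.
2. **Invariance.** This is reduced to the matrix identity (5).
3. **Generation.** Weights show that every semi-invariant is a Laurent monomial in the $f_\nu$, and restriction to $e+V$ rules out negative exponents. No separation theorem, orbital varieties, or irreducibility of the $f_\nu$ is needed.

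No result of the papers cited above is assumed. Beyond linear algebra, we use only the dimension formula for orbits and the diagonalizability of torus actions.

Several ideas are borrowed. Recording after each column the boxes that still await a line is the idea behind the composition tableau [FJ3], and I claim no novelty for the sections themselves. Expanding a minor over disjoint paths is classical and appears in [FJ1, §4.2.5]. The element $x_0$ of Section 4 is from [BHRR], and testing it by the dimension of its centralizer is standard; see [B]. The use of weights on a dense orbit goes back to the theory of prehomogeneous spaces [SK]; compare also [FJ2, §1.10].

## 2. The sweep: proof of (a)

Call column $j$ *repeated* if an earlier column has the same height. The repeated columns are exactly the right ends of the pairs, and each belongs to one pair as its right end. For each repeated $j$, choose an integer $k_j$ such that
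$$k_j>n_j,\quad\text{and no pair of height } s \text{ with } n_j<s<k_j \text{ surrounds } j. \tag{1}$$
The choice $k_j=n_j+1$ always works. Other choices are needed only for part (c).

Keep a list of slots $1,2,3,\dots$, initially empty, and let $w_i$ denote the current content of slot $i$. For $j=1,\dots,r$ in turn, put $m=n_j$ and perform *step $j$*:

> **(S1)** If $j$ is repeated, draw a starred line $w_m\to(m,j)$, and then exchange the contents of slots $m$ and $k_j$.
>
> **(S2)** For $i=1,\dots,m$, draw a line $w_i\to(i,j)$ labelled $1$ if slot $i$ is occupied. In either case, overwrite slot $i$ with $(i,j)$.

By induction, after step $j$ the list consists of distinct boxes from columns $\le j$, and its first $\max(n_1,\dots,n_j)$ slots are occupied. Hence $w_m$ exists in (S1), and no line is drawn twice.

**Example.** Take heights $(2,1,1,2)$ and $k_j=n_j+1$. Number the boxes so that the columns are $\{1,2\},\{3\},\{4\},\{5,6\}$.

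| Step | Starred line | Lines labelled 1 | List afterwards |
|---|---|---|---|
| 1 | none | none | $1,2$ |
| 2 | none | $1\to3$ | $3,2$ |
| 3 | $3\to4$ | $2\to4$ | $4,3$ |
| 4 | $3\to6$ | $4\to5$ | $5,6,3$ |

Thus $e=E_{13}+E_{24}+E_{45}$ and $V=\mathbb CE_{34}\oplus\mathbb CE_{36}$.

*Proof of (a).* Fix a pair $[a,b]$ of height $s$. For $a\le j<b$, let $W_j$ be the set of boxes in the first $s$ slots after step $j$. Start with the $s$ one-box paths in $W_a=C_a$. We extend them column by column, so that after step $j$ their set of endpoints is $W_j$.

Let $a<j<b$ and $h=\min(s,n_j)$. By (1), and because $n_j\neq s$, an exchange at step $j$ involves two slots that are both $\le s$ or both $>s$. So after (S1) the first $s$ slots still hold the set $W_{j-1}$. Then (S2) overwrites $h$ of these boxes, say $u_1,\dots,u_h$, with $(1,j),\dots,(h,j)$, and draws the lines
$$u_i\to(i,j)\qquad(1\le i\le h), \tag{2}$$
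all labelled $1$. Extend the paths along these lines. Their set of endpoints is now $W_j$.

At step $b$, each box of $W_{b-1}$ sends exactly one line to $C_b$: the box that was in slot $i$ before this step is joined to $(i,b)$. Only the line with $i=s$ is starred. These lines complete a linkage. It passes through exactly the boxes of the first $s$ rows in columns $a,\dots,b$, so it is full. Its only starred line is the one drawn at step $b$.

For uniqueness, take any linkage for $[a,b]$ in the diagram. It agrees with ours in column $a$. Suppose that it agrees with ours in the columns before $j$, where $a<j<b$. The path that has reached $u_i$ must continue to a column $\ge j$. The only available line is (2): the box $u_i$ leaves the list at step $j$, so it sends no later line, and it is not the source of the starred line of step $j$, since that source stays on the list. Thus the linkage uses all the lines (2). They account for $\min(s,n_j)$ boxes of $C_j$, the maximum possible, so no other path enters $C_j$. By induction the linkages agree before column $b$, and the lines from $W_{b-1}$ to $C_b$ are then forced.

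This proves (P1). Exactly one starred line is drawn for each repeated column, so (P2) holds as well. ∎

## 3. The invariants

Fix a pair $\nu=[a,b]$ of height $s$, and put
$$I=C_a\cup\dots\cup C_{b-1},\qquad J=C_{a+1}\cup\dots\cup C_b,\qquad d=\sum_{a<j<b}\max(n_j-s,0).$$
Write $X_{IJ}$ for the submatrix of $X$ with rows $I$ and columns $J$, and $\mathbf 1$ for the $n\times n$ identity matrix. For $x\in\mathfrak m$ we claim that
$$\det(t\mathbf 1+x)_{IJ}=\sum_{L}\pm\, t^{\mu(L)}\prod_{p\to q\text{ in }L}x_{pq}. \tag{3}$$
Here $L$ runs over all linkages for $\nu$, and $\mu(L)$ is the number of boxes of $I\cap J$ not on $L$.

Indeed, a nonzero term of the determinant comes from a bijection $\sigma:I\to J$ that either fixes each box or moves it to a later column. Iterating $\sigma$ from $I\setminus J=C_a$ gives $s$ disjoint paths ending in $J\setminus I=C_b$. The remaining boxes are permuted by $\sigma$. None moves to an earlier column, so all of them are fixed, and each contributes a factor $t$. Conversely, each linkage determines one such $\sigma$. This proves (3).

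We have $\mu(L)\ge d$, with equality exactly when $L$ is full. So we may define polynomials $F_\nu$ and $f_\nu$ by
$$\det(t\mathbf 1+x)_{IJ}=t^dF_\nu(x,t),\qquad f_\nu(x)=F_\nu(x,0).$$
The polynomial $f_\nu$ is the signed sum of the monomials of the full linkages. For a good diagram, (P1) and (P2) therefore give
$$f_\nu|_{e+V}=\pm z_\nu. \tag{4}$$

Say that $f\in\mathbb C[\mathfrak m]$ has *weight* $c\in\mathbb Z^r$ if
$$f(gxg^{-1})=\prod_j(\det g_j)^{c_j}\,f(x)\qquad(g\in Q,\ x\in\mathfrak m).$$
Such an $f$ is $P'$-invariant. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\mathbb Z^r$.

**Lemma 1.** *The polynomial $f_{[a,b]}$ has weight $\varepsilon_a-\varepsilon_b$.*

*Proof.* Let $g\in Q$, and put $A=g_{II}$ and $B=g_{JJ}$. Since $J$ is a union of consecutive blocks, $(g^{-1})_{JJ}=B^{-1}$. If $p\in I$, $q\in J$ and $g_{pu}x_{uv}(g^{-1})_{vq}\ne0$, then
$$a\le\operatorname{col}p\le\operatorname{col}u<\operatorname{col}v\le\operatorname{col}q\le b,$$
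so $u\in I$ and $v\in J$. Hence $(gxg^{-1})_{IJ}=A\,x_{IJ}B^{-1}$.

The $(p,q)$ entry of $A^{-1}\mathbf 1_{IJ}B$ is $\sum_{u\in I\cap J}(A^{-1})_{pu}B_{uq}$. It vanishes if $\operatorname{col}p>\operatorname{col}q$. If $p$ and $q$ lie in the same column $j$, it is the $(p,q)$ entry of $g_j^{-1}g_j$. Thus $A^{-1}\mathbf 1_{IJ}B=(\mathbf 1+y)_{IJ}$ for some $y\in\mathfrak m$ depending only on $g$. Consequently
$$(t\mathbf 1+gxg^{-1})_{IJ}=A\,\bigl(t\mathbf 1+(x+ty)\bigr)_{IJ}\,B^{-1}. \tag{5}$$
Take determinants and cancel $t^d$. This gives the polynomial identity
$$F_\nu(gxg^{-1},t)=\frac{\det g_a}{\det g_b}\,F_\nu(x+ty,t).$$
Now put $t=0$. ∎

## 4. There are no other invariants: proof of (b)

**Lemma 2.** *A nonzero polynomial of weight $c$ is determined by $c$ up to a scalar. Moreover, $c$ is an integer combination of the vectors $\varepsilon_a-\varepsilon_b$, where $[a,b]$ runs over the pairs.*

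*Proof.* Let $x_0=\sum E_{pq}$, summed over the lines $p\to q$ joining consecutive boxes of the same row. This nilpotent matrix has one Jordan block for each row $i$, of size $\lambda_i=\#\{j:n_j\ge i\}$. The matrices commuting with $x_0$ are the endomorphisms of the $\mathbb C[T]$-module $\bigoplus_i\mathbb C[T]/(T^{\lambda_i})$. They form a space of dimension
$$\sum_{i,k}\min(\lambda_i,\lambda_k)=\sum_{i,k}\#\{j:\ n_j\ge i,\ n_j\ge k\}=\sum_jn_j^2=\dim Q-\dim\mathfrak m.$$
So the $Q$-orbit of $x_0$ has dimension at least $\dim\mathfrak m$, and is dense in $\mathfrak m$.

A polynomial $f$ of weight $c$ is therefore determined by $f(x_0)$. This proves the first assertion, and shows that $f(x_0)\ne0$ if $f\ne0$.

The diagonal matrix with entry $\tau\in\mathbb C^*$ on the boxes of row $i$, and $1$ elsewhere, commutes with $x_0$. Hence $\sum_{j:\,n_j\ge i}c_j=0$ for every $i$. Subtracting consecutive equations gives $\sum_{j:\,n_j=s}c_j=0$ for every $s$. If $j_1<\dots<j_l$ are the columns of height $s$, it follows that
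$$\sum_{u=1}^lc_{j_u}\varepsilon_{j_u}=\sum_{u=1}^{l-1}(c_{j_1}+\dots+c_{j_u})(\varepsilon_{j_u}-\varepsilon_{j_{u+1}}).$$
Summing over $s$ proves the second assertion. ∎

*Proof of (b).* The torus $Q/P'\cong(\mathbb C^*)^r$ acts on each homogeneous component of $\mathbb C[\mathfrak m]^{P'}$. So this algebra is spanned by polynomials that have a weight. Let $f\ne0$ be one of them.

By Lemmas 1 and 2, the weight of $f$ is an integer combination of the weights of the $f_\nu$. Separate the positive and negative coefficients. This gives monomials $M_+$ and $M_-$ in disjoint sets of the $f_\nu$ such that $fM_-$ and $M_+$ have the same weight. Both are nonzero by (4). By Lemma 2,
$$fM_-=\gamma M_+\qquad\text{for some }\gamma\in\mathbb C^*.$$

Restrict this identity to $e+V$. By (4), $M_-$ and $M_+$ become, up to sign, monomials in disjoint sets of the independent variables $z_\nu$. The first divides the second, so $M_-=1$. Thus $f=\gamma M_+$.

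The $f_\nu$ therefore generate $\mathbb C[\mathfrak m]^{P'}$. Restriction sends them to the free generators $\pm z_\nu$ of $\mathbb C[e+V]$. So they are algebraically independent, and restriction is an isomorphism. ∎

**Remark.** Sections 2–4 hold verbatim over any algebraically closed field.

## 5. The original section: proof of (c)

We first restate the construction of [FJ1, §§4.2, 4.4]. Its first two steps join consecutive boxes in each row, star the line entering $(n_j,j)$ for each repeated $j$, and label the other lines $1$.

Its third step proceeds in stages $i=2,3,\dots$. At stage $i$, consider each horizontal line $p\to q$ of row $i$ lying between the two columns of a pair of height $i$. List from left to right the starred lines
$$p_1\to q_1,\ \dots,\ p_u\to q_u$$
that lie in rows $<i$, lie between the columns of $p$ and $q$ inclusive, and have not yet been marked as *gated*. Mark them as gated, keeping them in the diagram. Replace $p\to q$ by
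$$p\to q_1,\quad p_1\to q_2,\quad\dots,\quad p_u\to q. \tag{6}$$
The last of these lines keeps the label of $p\to q$, and the others are labelled $1$. If $u=0$, the line $p\to q$ is unchanged.

(The wording of [FJ1, §§4.4.5–4.4.10] supposes that $u>0$ for the last horizontal line of the pair. When $u=0$ we leave that line in place too, in accordance with the principle stated in §4.4.9 there.)

*Proof of (c).* For repeated $j$, let $k_j$ be the least height greater than $n_j$ of a pair surrounding $j$. If there is no such pair, let $k_j=n+j$. This choice satisfies (1).

The rules (S1) and (S2) make sense for any integers $k_j>n_j$. For $1\le i\le n$, let $\Sigma_i$ be the run in which each $k_j>i$ is replaced by $n+j$. Slot $n+j$ is empty before step $j$ and is never used afterwards, so an exchange with it simply discards a box. Hence $\Sigma_1$ draws the diagram of the first two steps, while $\Sigma_n$ is the sweep for our chosen $k_j$.

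We show by induction that $\Sigma_i$ draws the diagram obtained after stage $i$, and that the gated lines are then the starred lines entering the columns with $k_j\le i$. Assume this for $i-1$.

In any run, a box that stays on the list through a step never moves to a lower-numbered slot. So the starred line entering column $j$ starts in a row $\le n_j$. It also cannot jump over a column of height greater than $n_j$, since such a column overwrites the first $n_j$ slots. It is therefore gated at stage $i$ exactly when $n_j<i$, a pair of height $i$ surrounds $j$, and it was not gated earlier. This says that $k_j=i$.

After every step, $\Sigma_{i-1}$ and $\Sigma_i$ agree in all slots $\le n$ other than slot $i$. Indeed, whatever an exchange takes out of slot $i$ is immediately overwritten or discarded. So the two runs differ only in the lines drawn from the content of slot $i$.

Let $p,q$ be consecutive boxes of row $i$. Let $p_1\to q_1,\dots,p_u\to q_u$ be the starred lines entering the columns $j$ between them with $k_j=i$. In $\Sigma_{i-1}$, slot $i$ holds $p$ until the line $p\to q$ is drawn. In $\Sigma_i$, it holds successively $p,p_1,\dots,p_u$, and the lines drawn from these boxes are exactly (6), with the stated labels. This is stage $i$. ∎
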